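# Second-order shift of the Bose-Einstein condensation temperature in the presence of a condensed second species

Claude

*Autonomous unpublished manuscript*

**Abstract.** A second atomic species moves the condensation temperature of a trapped Bose gas, and this shift has so far been calculated at first order in mean-field theory. We obtain it through second order in all three scattering lengths, including critical fluctuations, for any mass ratio and any concentric harmonic traps in which condensation starts at the center. Our main result concerns a second species that is already condensed. At fixed atom numbers the shift then starts at order $a^{2/5}$, and we derive closed equations that determine it with an error of order $a^{11/5}$, up to logarithms. They show that the existing formula lacks the leading term and that self-consistent Hartree-Fock theory fails at order $a^{6/5}$. The only nonperturbative input is one known lattice constant.

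## I. Introduction

An ideal gas of $N_1$ bosons in a harmonic trap condenses at $T^0_{c,1}=\omega_1[N_1/\zeta(3)]^{1/3}$, where $\omega_1$ is the geometric mean frequency and $\hbar=k_B=1$. Interactions shift this temperature. For one species, the first-order shift follows from mean-field theory [1]. The second-order shift depends on critical fluctuations and was found by Arnold and Tomášik [2], using the lattice data of Ref. [3].

Less is known for mixtures. First-order mean-field shifts are available for Bose-Fermi mixtures [4] and coherently coupled gases [5]. Uniform Bose-Bose mixtures have been studied in the large-$N$ expansion [6] and in Popov theory [7]. The closest work is that of Gaspar, Bagnato and Castilho [8]. They calculated the mean-field shift of species 1 to first order in the interspecies coupling, for proportional traps, with species 2 either thermal or condensed.

Here we carry both cases through second order and allow the traps to have different aspect ratios. The condensed case needs a different expansion from that of Ref. [8]. The condensate density scales as $1/g_2$, so its effect must be kept to all orders in $g_{12}/g_2$. Its phonons also act on species 1 and change the coupling that controls the critical fluctuations. The main result is Eqs. (14)–(18).

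Several ingredients are borrowed:

- the classical-field treatment of the transition [2,9];
- the effective potential created by a Thomas-Fermi condensate [10];
- the phonon-induced interaction [11] and the thermal one-phonon self-energy [12];
- the removal of heavy modes from a three-dimensional field theory, as used for cosmological transitions [13,14].

The results are asymptotic expansions controlled by effective-field-theory power counting, in the same sense as Ref. [2]. They are not mathematical theorems about the many-body Hamiltonian.

## II. Single bosonic species

We first recall the method of Ref. [2]. In the wide-trap limit, $\omega\to0$ at fixed $N\omega^3$, the local density approximation applies. The atom number can be calculated perturbatively through second order, but the critical chemical potential cannot.

Let $\beta=1/T$, $\lambda=\sqrt{2\pi/mT}$ and $g=4\pi a/m$. Near the transition, the zero Matsubara mode $\psi=\sqrt{2mT}\,\phi$ has the action

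$$S=\int d^3x\,\big(|\nabla\phi|^2+r|\phi|^2+u|\phi|^4\big),\qquad u=2m^2Tg. \tag{1}$$

In the $\overline{\rm MS}$ scheme at scale $\Lambda$, its critical point is at [3]

$$r_c=\frac{u^2}{2\pi^2}\Big[\ln\frac{\Lambda}{2u}+72\pi^2\mathcal R\Big],\qquad \mathcal R=0.0019201(21). \tag{2}$$

The quartic coupling of Ref. [3] is our $6u$.

Define $\nu=\mu-2g\zeta(3/2)/\lambda^3$. The relation between $r$ and $\nu$ is the one-species case of Eq. (7) below. It gives the critical value

$$\nu_c=16\pi T\frac{a^2}{\lambda^2}\Big[\ln\frac{64\pi^3a^2}{\lambda^2}+1-k(1)-144\pi^2\mathcal R\Big], \tag{3}$$

where $k(1)\simeq-1.829$ is defined in Eq. (8). Together with the perturbative atom number of Ref. [2], this reproduces their second-order term in $\delta T_c/T_c^0$, namely $[-45.86\ln(a/\lambda)-155.0](a/\lambda)^2$.

## III. Two bosonic species

Consider the interaction $\frac12g_1|\psi_1|^4+\frac12g_2|\psi_2|^4+g_{12}|\psi_1|^2|\psi_2|^2$, with $g_{12}=2\pi a_{12}/m_R$ and reduced mass $m_R$. We assume $g_2>0$ and $g_1g_2>g_{12}^2$, with either sign of $g_{12}$. The harmonic potentials $V_1$ and $V_2$ have a common center. After the wide-trap limit, we let $\epsilon=a_2/\lambda_2\to0$ at fixed ratios of masses, scattering lengths, frequencies and atom numbers. The symbol $\tilde O$ allows for powers of $\ln\epsilon$.

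We normal-order the interaction with respect to constant reference densities $\bar n_i$. This replaces the chemical potentials by

$$\nu_i=\mu_i-2g_i\bar n_i-g_{12}\bar n_j\qquad(j\ne i).$$

Unless stated otherwise, $\bar n_i=\zeta(3/2)/\lambda_i^3$. The atom numbers are $N_i=\partial\Xi/\partial\nu_i$ at fixed $\bar n_i$, where $\Xi=\int d^3r\,P$ and $P$ is the local pressure. The $L$-loop terms $P^{(L)}$ and $\Xi^{(L)}$ are of order $\epsilon^{L-1}$.

Where neither species is condensed, define

$$z_i=e^{\beta(\nu_i-V_i)},\qquad \delta n_i=\lambda_i^{-3}{\rm Li}_{3/2}(z_i)-\bar n_i,\qquad \Sigma_i=2g_i\delta n_i+g_{12}\delta n_j .$$

The cumulant expansion gives

$$P^{(1)}=T\sum_i\lambda_i^{-3}{\rm Li}_{5/2}(z_i),\qquad P^{(2)}=C-g_1\delta n_1^2-g_2\delta n_2^2-g_{12}\delta n_1\delta n_2, \tag{4}$$

$$P^{(3)}=\frac\beta2\sum_i\lambda_i^{-3}{\rm Li}_{1/2}(z_i)\,\Sigma_i^2+\frac12\sum_{i\le j}g_{ij}^2B_{ij}. \tag{5}$$

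Here $g_{ii}=g_i$ and $C=g_1\bar n_1^2+g_2\bar n_2^2+g_{12}\bar n_1\bar n_2$. The two-bubble diagram is (Sec. S1)

$$B_{ij}=\frac{\beta}{\lambda_i^3\lambda_j^3}\sum_{n,n'\ge1}z_i^nz_j^{n'}\sum_{l=0}^{n-1}\sum_{l'=0}^{n'-1}{\rm f.p.}\!\int_0^1\!\frac{dt}{[n\lambda_j^2s'(n'-s')+n'\lambda_i^2s(n-s)]^{3/2}}, \tag{6}$$

with $s=l+t$ and $s'=l'+t$. The finite part (f.p.) discards the endpoint power divergences, which amounts to expressing the couplings through the physical scattering lengths.

The zero modes are described by two copies of Eq. (1) plus the term $2u_{12}|\phi_1|^2|\phi_2|^2$. Their couplings are $u_{ij}=2m_im_jTg_{ij}$, with $u_{ii}=u_i$. For small $\beta\nu_i$, Sec. S1 gives

$$r_i=-2m_i\nu_i-\frac{4u_i^2\mathcal L_{ii}+2u_{12}^2\mathcal L_{ij}}{16\pi^2},\qquad \mathcal L_{ij}=\ln\frac{8m_jT}{\Lambda^2}-1+k\Big(\frac{m_j}{m_i}\Big). \tag{7}$$

The dependence on the mass ratio is contained in

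$$k(\rho)=\sum_{n\ge1}\Big[\frac{\rho A_n(\rho)}{2\pi}-\frac1n\Big], \tag{8}$$

$$A_n(\rho)=\sum_{\pm}\sum_{l\ge1}\frac{2(1\pm\rho)}{\sqrt{\rho nl}\,[(1\pm\rho)^2n+4\rho l]}+\sum_{l=1}^{n-1}\frac{2[(1+\rho)n-2l]}{n\sqrt{l(n-l)}\,[(1+\rho)^2n-4\rho l]}. \tag{9}$$

### A. Thermal second species

Suppose $\beta\nu_2<0$ stays away from zero. Choose $\bar n_2=\lambda_2^{-3}{\rm Li}_{3/2}(e^{\beta\nu_2})$, so that the tadpole diagrams vanish at the trap center.

Species 2 is noncritical and can be integrated out. Its correction to $u_1$ is of relative order $\epsilon$ and affects $r_c$ only at third order. Its only second-order effect on the critical point is the sunset diagram (S2). Hence

$$\nu_{1,c}=\nu_c-g_{12}^2\beta\lambda_2^{-6}\sum_{n\ge1}A_n(m_2/m_1)\,e^{n\beta\nu_2}, \tag{10}$$

where $\nu_c$ is Eq. (3) for species 1. The temperature $T_{c,1}$ and the potential $\nu_2$ solve

$$N_1=\partial_{\nu_1}\big[\Xi^{(1)}+\Xi^{(2)}+\Xi^{(3)}\big]+\nu_{1,c}\,\partial^2_{\nu_1}\Xi^{(1)},\qquad N_2=\partial_{\nu_2}\big[\Xi^{(1)}+\Xi^{(2)}\big], \tag{11}$$

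evaluated at $\nu_1=0$. First order suffices for $N_2$ because $\nu_2$ enters $N_1$ multiplied by $g_{12}$. The error is $\tilde O(\epsilon^3)$, and truncation at first order recovers Eq. (15) of Ref. [8].

### B. Condensed second species

Now let $N_0=N_2-\zeta(3)(T^0_{c,1}/\omega_2)^3$ be a fixed positive fraction of $N_2$. Define

$$\gamma=\frac{g_{12}}{g_2},\qquad \eta=\beta\nu_2,\qquad \nu(\mathbf r)=\nu_2-V_2(\mathbf r),\qquad D=\nu_1-\gamma\nu_2 .$$

At leading order the condensate occupies the region $\nu>0$ and has density $\nu/g_2$. Its atom number is proportional to $\eta^{5/2}/\epsilon$, so $\eta\sim\epsilon^{2/5}$. Species 1 has local fugacity

$$z_1=e^{-\beta(U-D)},\qquad U=V_1-\gamma\min(V_2,\nu_2).$$

We assume that $V_1-\gamma V_2$ is positive definite. Then $U$ has its only minimum at the center, and species 1 condenses there first.

**Pressure.** Outside the condensate, Eq. (4) applies. Inside, let $K=q^2/2m_2$, $E=\sqrt{K(K+2\nu)}$ and $\int_q=\int d^3q/(2\pi)^3$. The Bogoliubov pressure is

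$$P_B(\nu)=-T\int_q\ln(1-e^{-\beta E})-\frac{8m_2^{3/2}\nu^{5/2}}{15\pi^2}.$$

On its own, species 2 has density $\nu/g_2+\bar n_2+\delta n_2$, where now $\delta n_2=\bar n_2+P_B'(\nu)$. Its density correlation function is

$$\mathcal C(q,\tau)=\frac{\nu}{g_2}\frac KE\,\frac{\cosh[E(\tau-\beta/2)]}{\sinh(\beta E/2)},$$

and its static compressibility is $1/g_2$.

We expand in cumulants of $g_{12}(|\psi_1|^2-\bar n_1)(|\psi_2|^2-\bar n_2)$. The first cumulant produces $U$ and the term $-g_{12}\delta n_1\delta n_2$. Since $\mathcal C\propto1/g_2$, the second cumulant is also of first order in $\epsilon$. It consists of $g_{12}^2\delta n_1^2/2g_2$ and the convolution of $\mathcal C$ with the bubble of species 1. Higher cumulants start at order $\epsilon^2$. Thus

$$\begin{aligned}
P^{(0)}&=\nu^2/2g_2,\\
P^{(1)}&=T\lambda_1^{-3}{\rm Li}_{5/2}(z_1)+P_B(\nu)+(2\bar n_2+\gamma\bar n_1)\nu,\\
P^{(2)}&=C-\big(g_1-\tfrac12\gamma g_{12}\big)\delta n_1^2-g_{12}\delta n_1\delta n_2+\lambda_1^{-3}\sum_{n\ge1}\frac{z_1^n\,w_n}{n^{3/2}}+P_{22}.
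\end{aligned}\tag{12}$$

The last two terms are derived in Secs. S1 and S2. With $\{s\}$ the fractional part of $s$, they are given by

$$\begin{aligned}
w_n(\nu)&=\frac{\beta g_{12}^2}{2}\,{\rm f.p.}\!\int_0^n\!ds\int_q\mathcal C(q,\beta\{s\})\,e^{-\beta q^2s(n-s)/2m_1n},\\
P_{22}&=\frac{m_2^3g_2T^2\nu}{2\pi^2}\Big[\ln\frac{2T}{\nu}+k(1)+\frac32(1-\ln3)\Big].
\end{aligned}\tag{13}$$

The term $P_{22}$ is the two-loop pressure of species 2 alone. It is needed only at this leading order in $\beta\nu$.

**Critical point.** The transition occurs at $D_c=D^{(1)}+D^{(2)}$. The first term is the static one-loop self-energy of species 1 at the center, where $\nu=\nu_2$. With $e_q=q^2/2m_1$ and the Bose function $f$,

$$\begin{aligned}
D^{(1)}&=g_{12}\delta n_2(\nu_2)-w_\infty(\nu_2),\\
w_\infty&=\gamma g_{12}\nu\int_q\Big\{\frac KE\Big[\frac{1+f(E)+f(e_q)}{E+e_q}+\frac{f(E)-f(e_q)}{e_q-E}\Big]-\frac{2m_R}{q^2}\Big\}.
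\end{aligned}\tag{14}$$

The second term follows from integrating out the amplitude mode of the condensate at two loops (Sec. S2). Define

$$M=2\sqrt{m_2\nu_2},\qquad c=\gamma\frac{m_1}{m_2},\qquad \tilde u=u_1-\frac{u_{12}^2}{u_2}>0 .$$

Choose $\Lambda=M/\sqrt e$, so that $\mathcal L_{ij}=\ln(2m_j/m_2\eta)+k(m_j/m_i)$. Then

$$\begin{aligned}
32\pi^2m_1D^{(2)}={}&-4u_1^2\mathcal L_{11}-2u_{12}^2\mathcal L_{12}+c\,(4u_2^2\mathcal L_{22}+2u_{12}^2\mathcal L_{21})\\
&+u_2^2\,c(c-1)F(c)-4c^2u_2\tilde u-8\tilde u^2\Big[\ln\frac{M}{2\tilde u}-\frac12+72\pi^2\mathcal R\Big],
\end{aligned}\tag{15}$$

$$F(c)=6(2c+1)\ln3+8c(c-1)\ln2-2-2c^2. \tag{16}$$

**Critical temperature.** In the variables $(D,\nu_2)$ we have $N_1=\partial_D\Xi$ and $N_2+\gamma N_1=\partial_{\nu_2}\Xi$. Expanding about $D=0$ gives

$$\boxed{\,N_1=\lambda_1^{-3}\sum_{n\ge1}n^{-3/2}\!\int\! d^3r\;e^{-n\beta U}\big[1+n\beta(D_c-W_n)\big]+N^{(3)}\,} \tag{17}$$

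$$\boxed{\,N_2+\gamma N_1=\partial_{\nu_2}\big[\Xi^{(0)}+\Xi^{(1)}+\Xi^{(2)}\big]+D_c\,\partial_{\nu_2}\partial_D\Xi^{(1)}\,} \tag{18}$$

Both right-hand sides are evaluated at $D=0$. In Eq. (17),

$$W_n=\begin{cases}(2g_1-\gamma g_{12})\delta n_1+g_{12}\delta n_2-w_n,&\nu>0,\\ 2g_1\delta n_1+g_{12}\delta n_2,&\nu<0,\end{cases}$$

and $N^{(3)}=\partial_{\nu_1}\Xi^{(3)}$ is taken from Eq. (5) at $\nu_1=\nu_2=0$. The derivative in Eq. (18) also acts on the moving condensate boundary.

Equations (17) and (18) are two scalar equations for $T$ and $\nu_2$. **Their solution gives $T_{c,1}$ with relative error $\tilde O(\epsilon^{11/5})$.**

**Accuracy.** Measure energies in units of $T$, positions in thermal radii and atom numbers in units of $N_1$. The most singular part of $P^{(L)}$ comes from the zero modes. By dimensional analysis it is $\epsilon^{L-1}$ times a function of degree $2-L/2$ in $U$ and $\nu$, up to logarithms. Likewise $D^{(L)}\sim\epsilon^L\eta^{1-L/2}$, with relative corrections of order $\eta^{1/2}$. The omitted terms are as follows.

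1. *Critical point.* The corrections to Eq. (15) are of order $\epsilon^2\eta^{1/2}$ and $\epsilon^3\eta^{-1/2}$.

2. *Atom number of species 1.* The second-order density scales as $\epsilon^2/r$ at small radius $r$. Evaluating it at $\nu_2=0$, as in $N^{(3)}$, costs $\epsilon^2\eta$. The dropped product of $D^{(1)}$ with the first-order terms is of order $\epsilon^2\eta^{1/2}$. Terms quadratic in $D^{(1)}$ are separately singular at the center, but they combine with the self-energy insertions, which they cancel there by the definition of $D^{(1)}$. The third-order density, $\epsilon^3/r^2$, is integrable.

3. *Atom number of species 2.* The remainder of $P_{22}$ is of order $\epsilon\nu^{3/2}$ and changes $N_2$ by $\epsilon\eta^2$. Three-loop terms contribute $\epsilon^2$. Since $\partial\eta/\partial N_2\sim\eta$, the resulting error in $\eta$ is $\epsilon\eta^3$.

4. *Critical core.* The loop expansion fails for $U\lesssim\epsilon^2$. This region has volume $\epsilon^3$ and nonperturbative density of order $\epsilon$, so it contributes $\epsilon^4$.

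5. *Condensate edge.* The Hartree field of species 1 displaces the edge within the layer $|\nu|\lesssim\epsilon\eta^{1/2}$, which contains the thinner critical layer of species 2. The layer has volume $\epsilon\eta$, and the nonanalytic part of the pressure in it is at most of order $\epsilon\eta$. The error is $\epsilon^2\eta^2$ in $\Xi$ and $\epsilon^2\eta$ in the atom numbers.

6. *Nonuniversal terms.* For interaction ranges of order $a$, effective-range and three-body terms enter at order $\epsilon^2\eta$ or beyond.

With $\eta\sim\epsilon^{2/5}$, the largest of these errors are $\epsilon^2\eta^{1/2}\sim\epsilon\eta^3\sim\epsilon^{11/5}$, as claimed.

For a much larger condensate, with $\eta\sim1$, the same equations remain exact through first order in $\epsilon$ and to all orders in $\gamma$.

**Leading shift.** At lowest order, Eq. (18) is the Thomas-Fermi normalization and Eq. (17) reads $N_1=(T/\omega_1)^3[\zeta(3)+\zeta(2)\gamma\eta]$. For any aspect ratios, therefore,

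$$\frac{\delta T_{c,1}}{T_{c,1}^0}=-\frac{\zeta(2)}{3\zeta(3)}\,\frac{g_{12}}{g_2}\,\frac{\omega_2}{2T^0_{c,1}}\big(15N_0a_2\sqrt{m_2\omega_2}\big)^{2/5}+\tilde O(\epsilon^{4/5}). \tag{19}$$

This term is absent from Eq. (18) of Ref. [8] as printed. To see why, take $V_1=\alpha V_2$ and set $\xi=\alpha\eta$. Inserting the Thomas-Fermi profile into their Eq. (11) gives the condensate contribution $-\gamma\eta(J_{\rm in}+J_{\rm out})/3\zeta(3)$, with

$$J_{\rm in}=\frac{2}{\sqrt\pi\,\xi}\int_0^\xi\! y^{3/2}{\rm Li}_{1/2}(e^{-y})\,dy,\qquad J_{\rm out}=\frac2{\sqrt\pi}\int_\xi^\infty\! y^{1/2}{\rm Li}_{1/2}(e^{-y})\,dy. \tag{20}$$

Their Eq. (18) contains only $J_{\rm in}$. However, $n_2(0)-n_2(\mathbf r)$ does not vanish outside the condensate. As $\xi\to0$, $J_{\rm in}\simeq\xi$ while $J_{\rm out}\to\zeta(2)$.

The omission matters for the $^{23}$Na-$^{39}$K parameters of Ref. [8]. Their largest sodium number, $N_2=6N_1$, corresponds to $\xi\simeq1.08$. The small-$y$ series of ${\rm Li}_{1/2}(e^{-y})$ then gives $J_{\rm in}\simeq0.42$ and $J_{\rm out}\simeq0.61$.

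Restoring this term and solving the Hartree-Fock (HF) equations self-consistently still leaves an error. At the same atom numbers, Sec. S3 gives

$$\frac{T_{c,1}-T_{c,1}^{\rm HF}}{T^0_{c,1}}=\frac{4\sqrt{2\pi}\,\zeta(2)}{3\zeta(3)}\,\gamma\,\epsilon\sqrt\eta\,\Big[c-\Big(1-\frac{3\pi}{16}\Big)\Big(1-\frac1{\sqrt2}\Big)\Big]+\tilde O(\epsilon^{7/5}). \tag{21}$$

This difference is of order $\epsilon^{6/5}$, so it is asymptotically larger than the entire second-order term.

## IV. Conclusions

We have determined the condensation temperature of a trapped Bose-Bose mixture through second order, for both a thermal and a condensed second species. In the condensed case the shift begins at order $a^{2/5}$, and phonons invalidate Hartree-Fock theory at order $a^{6/5}$. Critical fluctuations enter at order $a^2$ through the induced coupling $g_1-g_{12}^2/g_2$.

The expansion does not cover finite-size corrections, condensation on a shell when $V_1-\gamma V_2$ is not positive definite, or the window in which both species condense together. It also requires $\tilde u$ to exceed its fluctuation corrections, which are of order $u^2/M$. The two magnetic fields considered in Ref. [8] have $g_{12}^2/g_1g_2>0.9$, so a test of the second-order term would be cleaner farther from the miscibility boundary.

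## Supplemental Material

### S1. Thermal diagrams

For $0<\tau<\beta$, the ideal propagator is

$$G_j(\mathbf x,\tau)=\lambda_j^{-3}\sum_{l\ge0}z_j^s\,s^{-3/2}e^{-\pi x^2/\lambda_j^2s},\qquad s=l+\tau/\beta .$$

The bubble $\Pi_j=G_j(\mathbf x,\tau)G_j(\mathbf x,\beta-\tau)$ is therefore

$$\Pi_j=\lambda_j^{-6}\sum_{n\ge1}z_j^n\sum_{l=0}^{n-1}[s(n-s)]^{-3/2}\exp\Big[-\frac{\pi nx^2}{\lambda_j^2s(n-s)}\Big]. \tag{S1}$$

A Gaussian integration in $B_{ij}=\int d\tau\,d^3x\,\Pi_i\Pi_j$ gives Eq. (6). For one species, its contribution to the pressure is $2(a/\lambda)^2Tz^3/\lambda^3+O(z^4)$, in agreement with Ref. [15].

The Fourier transform of Eq. (S1) is

$$\Pi_j(q,\tau)=\lambda_j^{-3}\sum_nz_j^n\,n^{-3/2}\sum_l e^{-\beta q^2s(n-s)/2m_jn}.$$

Inserting it in $\frac12g_{12}^2\int d\tau\int_q\mathcal C\,\Pi_1$ gives the $w_n$ term of Eq. (12). The phonon self-energy at zero momentum and frequency is $-g_{12}^2\int d\tau\int_q\mathcal C\,G_1=-w_\infty$. Performing the $\tau$ integral gives Eq. (14).

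The sunset self-energy of species $i$ is $-2g_i^2I_{ii}-g_{12}^2I_{ij}$, with $I_{ij}=\int d\tau\,d^3x\,G_i\Pi_j$. Take fugacity 1 in $G_i$ and fugacity $z<1$ in $\Pi_j$, and put $\rho=m_j/m_i$. Let $p$ be the variable $s$ of the bubble. The corresponding variable of $G_i$ is $p+d$, with $d$ an integer. Integration over $\mathbf x$ yields

$$I_{ij}=\beta\lambda_j^{-6}\sum_nz^n\sum_{d>-n}{\rm f.p.}\!\int_{\max(0,-d)}^n\frac{dp}{Q^{3/2}},\qquad Q=p(n-p)+\rho n(p+d). \tag{S2}$$

An antiderivative of $Q^{-3/2}$ is

$$\frac{2[2p-(1+\rho)n]}{[(1+\rho)^2n^2+4\rho nd]\sqrt Q}.$$

Its upper limit gives the "$-$" sum in Eq. (9). Its lower limit gives the "$+$" sum for $d>0$, the finite sum for $d<0$, and zero finite part for $d=0$. Hence $I_{ij}=\beta\lambda_j^{-6}\sum_nA_nz^n$.

For large $n$, the three sums tend to $\pi/\rho n$ multiplied by $1$, ${\rm sgn}(1-\rho)$ and $1+{\rm sgn}(\rho-1)$, respectively. The Euler-Maclaurin corrections are $O(n^{-3/2})$. Thus $A_n=2\pi/\rho n+O(n^{-3/2})$, and Eq. (8) converges. As $z\to1$,

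$$I_{ij}=\frac{m_im_j^2T^2}{4\pi^2}\big[-\ln(1-z)+k(\rho)\big]+o(1).$$

In the three-dimensional theory, the $\overline{\rm MS}$ sunset integral with masses $M_1,M_2,M_3$ is [13]

$$16\pi^2\mathcal S(M_1,M_2,M_3)=\frac12+\ln\frac{\Lambda}{M_1+M_2+M_3}. \tag{S3}$$

The zero-mode part of $I_{ij}$ is $8m_im_j^2T^2\mathcal S(0,\kappa_j,\kappa_j)$, where $\kappa_j^2=-2m_jT\ln z$. Subtracting it removes the infrared logarithm and leaves $m_im_j^2T^2\mathcal L_{ij}/4\pi^2$. Normal ordering has already removed the tadpoles, so Eq. (7) follows.

### S2. Integrating out the condensate amplitude

Write $\sqrt2\phi_2=v+h+i\theta$ and $\sqrt2\phi_1=\chi+h'+i\theta'$, with constant backgrounds $v$ and $\chi$. The tree potential is

$$\mathcal V=\tfrac12r_1\chi^2+\tfrac12r_2v^2+\tfrac14u_1\chi^4+\tfrac14u_2v^4+\tfrac12u_{12}\chi^2v^2 .$$

Put $M^2=-2r_2$, $v_0^2=M^2/2u_2$ and $c=u_{12}/u_2$. These agree with the definitions in the main text to the required order. Minimization over $v$ gives $v^2=v_0^2-c\chi^2$ and

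$$\mathcal V={\rm const}+\tfrac12\kappa^2\chi^2+\tfrac14\tilde u\chi^4,\qquad \kappa^2=r_1-cr_2 .$$

Below the scale $M$, species 1 is therefore described by Eq. (1) with coupling $\tilde u$ and mass parameter $r_{\rm eff}=2\,\partial\mathcal V/\partial\chi^2|_{\chi=0}$. The phase of species 2 couples only through derivatives. These couplings, the field renormalization and the corrections to $\tilde u$ change $r_c$ at order $u^3/M$ or beyond. We need the contribution of momenta of order $M$ to $r_{\rm eff}$ through two loops.

The mass matrix of $(h,h')$ has diagonal entries $r_2+3u_2v^2+u_{12}\chi^2$ and $r_1+3u_1\chi^2+u_{12}v^2$. Its off-diagonal entry is $2u_{12}v\chi$. The eigenmodes $h_\pm$ are defined by

$$h=h_+\cos\vartheta-h_-\sin\vartheta,\qquad h'=h_+\sin\vartheta+h_-\cos\vartheta,\qquad \sin\vartheta\simeq c\chi/v .$$

The heavy mode has squared mass

$$M_+^2=M^2+2u_{12}\chi^2\,(c-1+c\kappa^2/M^2).$$

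The light modes $h_-$, $\theta'$ and $\theta$ have squared masses $\kappa^2+3\tilde u\chi^2$, $\kappa^2+\tilde u\chi^2$ and $0$. We expand the integrands in the light masses and use dimensional regularization, in which purely light loops vanish.

**One loop.** The potential $-M_+^3/12\pi$ contributes

$$\frac{u_{12}M}{2\pi}(1-c)-\frac{c\,u_{12}\kappa^2}{2\pi M} \tag{S4}$$

to $r_{\rm eff}$. At the transition, $\kappa^2$ cancels the first term up to $\tilde O(u^2)$. The second term then equals $-4c^3(c-1)u_2^2/16\pi^2$.

**Two loops.** Here we may set $\kappa=0$. There are three contributions.

(a) The one-loop displacement of $v^2$ gives $-M_+^2(\partial M_+^2/\partial v^2)^2/64\pi^2u_2$. From the mass matrix, $\partial M_+^2/\partial v^2=3u_2+2(c-1)u_{12}^2\chi^2/M^2$. Hence

$$16\pi^2\mathcal V_a=-\tfrac94u_2M^2-\tfrac32(c-1)u_{12}(3u_2+2u_{12})\chi^2 .$$

(b) The coefficient of $h_+^4$ is $\frac14u_2+\frac12(u_{12}-u_2)\sin^2\vartheta$. The figure-eight diagram multiplies it by $3M_+^2/16\pi^2$, giving

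$$16\pi^2\mathcal V_b=\tfrac34u_2M^2+\tfrac32(c-1)u_{12}(u_2+2u_{12})\chi^2 .$$

(c) The cubic potential is

$$(u_2vh+u_{12}\chi h')(h^2+\theta^2)+(u_{12}vh+u_1\chi h')(h'^2+\theta'^2).$$

A vertex $\Gamma X^3$ contributes $-3\Gamma^2\mathcal S$ to the potential, and a vertex $\Gamma XY^2$ contributes $-\Gamma^2\mathcal S$. The needed part of $\mathcal S$ is obtained from Eq. (S3) by keeping the terms even in each light mass. With $\ell=\frac12+\ln(\Lambda/M)$ and $\Delta=(c-1)u_{12}\chi^2/M^2$, the ingredients through order $\chi^2$ are:

| Vertex | $\Gamma^2$ | $16\pi^2\mathcal S$ |
|---|---|---|
| $h_+^3$ | $u_2^2[v_0^2+c(c-1)(2c+1)\chi^2]$ | $\ell-\ln3-\Delta$ |
| $h_+^2h_-$ | $4(c-1)^2u_{12}^2\chi^2$ | $\ell-\ln2+O(\chi^2)$ |
| $h_+h_-^2$ | $u_{12}^2[v_0^2+c(1-7c)\chi^2]+6cu_1u_{12}\chi^2$ | $\ell-\Delta+3\tilde u\chi^2/M^2$ |
| $h_+\theta'^2$ | $u_{12}^2[v_0^2-c(1+c)\chi^2]+2cu_1u_{12}\chi^2$ | $\ell-\Delta+\tilde u\chi^2/M^2$ |
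| $h_+\theta^2$ | $u_2^2[v_0^2+c(c-1)\chi^2]$ | $\ell-\Delta$ |

Using $u_1=\tilde u+c^2u_2$, their sum gives

$$16\pi^2\frac{\partial\mathcal V_c}{\partial\chi^2}=-\tfrac12Y\ell+u_2^2c(c-1)\big[3(2c+1)\ln3+4c(c-1)\ln2+2+c^2\big]-2c^2u_2\tilde u,$$

$$Y=4u_2^2c(c-1)(2c^2+c+2)+16c^2u_2\tilde u .$$

Adding (a), (b), (c) and Eq. (S4), we find

$$r_{\rm eff}=r_1-cr_2+\frac{u_{12}M}{2\pi}(1-c)+\frac{u_2^2c(c-1)F(c)-4c^2u_2\tilde u-Y\ell}{16\pi^2}. \tag{S5}$$

The term linear in $M$ is the small-$\eta$ limit of $2m_1D^{(1)}$, and we replace it by the full expression (14). Now insert Eq. (7), choose $\Lambda$ so that $\ell=0$, and set $r_{\rm eff}$ equal to Eq. (2) with $u=\tilde u$. The result is Eq. (15).

The same calculation gives $P_{22}$. At $\chi=0$, the two-loop terms independent of $u_{12}$ sum to

$$-\frac{u_2M^2}{16\pi^2}\Big(\frac32+2\ell-\frac32\ln3\Big).$$

Inserting Eq. (7) into the tree value $-r_2^2/4u_2$ adds $-u_2M^2\mathcal L_{22}/16\pi^2$. With $P=-T\mathcal V$ and the local value $M^2=4m_2\nu$, this is Eq. (13).

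**Checks.**

- The transition cannot depend on $\Lambda$. By Eqs. (2), (7) and (S5), this requires $8u_1^2+4u_{12}^2-c(8u_2^2+4u_{12}^2)-Y=8\tilde u^2$, which holds identically.
- For $g_{12}=0$, $M$ drops out of Eq. (15), which reduces to Eq. (3).
- For equal masses and equal couplings, SU(2) symmetry requires $D_c=0$. Equation (15) vanishes in this limit. Using $E^2-K^2=2\nu K$, one also finds $w_\infty=g_2\delta n_2$, so Eq. (14) vanishes for every $\eta$.

### S3. Comparison with Hartree-Fock theory

In semiclassical HF theory, the condensate satisfies $g_2n_0=\mu_2-V_2-2g_2n_{2,\rm th}-g_{12}n_1$. The thermal atoms of species 2 have gap $g_2n_0$, and species 1 feels the potential $2g_1n_1+g_{12}n_2$. Expanding these equations to first order reproduces Eq. (17) with two changes inside the condensate:

$$w_n\to0,\qquad \delta n_2\to\bar n_2-\lambda_2^{-3}{\rm Li}_{3/2}(e^{-\beta\nu}).$$

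For small $\beta\nu$, the correct expressions are

$$g_2\delta n_2\simeq X(\nu)\equiv4\sqrt{2\pi}\,\epsilon T\sqrt{\beta\nu},\qquad w_\infty\simeq\gamma c\,X(\nu).$$

Both follow on replacing the Bose functions by their classical limits. HF instead gives $g_2\delta n_2\simeq X/\sqrt2$, a known discrepancy for a single species [7]. The true critical value of $D$ therefore exceeds the HF value by

$$\gamma X(\nu_2)\Big(1-\frac1{\sqrt2}-c\Big).$$

At fixed $N_2$, the larger $\delta n_2$ must be compensated by a smaller $\nu_2$. The average of $\sqrt{\nu/\nu_2}$ over the condensate volume is $3\int_0^1r^2\sqrt{1-r^2}\,dr=3\pi/16$. The true $\nu_2$ thus differs from its HF value by

$$-\frac{3\pi}{16}\Big(1-\frac1{\sqrt2}\Big)X(\nu_2).$$

The other differences in Eq. (17) are $\tilde O(\epsilon\eta)$. Finally, a change $\delta\nu_1$ in $\nu_1=\gamma\nu_2+D$ shifts the critical temperature by $\delta T/T=-\zeta(2)\beta\,\delta\nu_1/3\zeta(3)$. Combining the two contributions gives Eq. (21).
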